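\documentclass[12pt]{amsproc}
\usepackage[english]{babel}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}
\newtheorem*{tmP}{Pontrjagin Theorem}
\newtheorem*{tmS}{Shkalikov Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\ve}{\varepsilon}

\title[Invariant subspaces of almost all operators]{On invariant subspaces
of almost all dissipative operators in a space with indefinite metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(A\) be a maximal dissipative operator in a separable Krein space
with canonical symmetry \(J\). Suppose that \(A\) is bounded or, more
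generally, that its resolvent is \(O(1/|\mu|)\) along some sequence
\(\mu\to\infty\). We prove that \(A+tJ\) has a maximal nonnegative
invariant subspace for almost every real \(t\). This subspace contains all
root vectors corresponding to the open upper half-plane and no eigenvectors
corresponding to the open lower one. No compactness, definitizability or
spectral gap is assumed. Existence is also proved along suitable compact
directions and for unitary operators. As an application, every monic
self-adjoint operator polynomial of degree at least two admits a
factorization after subtraction of almost any real constant.
\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper \(\cH=\cH^+\oplus\cH^-\) is a separable complex
Hilbert space, \(P_\pm\) are the orthoprojectors onto \(\cH^\pm\), and
\(x_\pm=P_\pm x\). The operator \(J=P_+-P_-\) defines the indefinite
product \([x,y]=(Jx,y)\) of the \emph{Krein space} \(\{\cH,J\}\).
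Subspaces are closed. A subspace \(\cL\) is \emph{nonnegative} if
\([x,x]\ge0\) on \(\cL\), and \emph{maximal nonnegative} if, in addition,
no larger subspace has this property. We write \(\cL^{[\perp]}\) for the
orthogonal complement with respect to \([\cdot,\cdot]\), and \(\bC^\pm\) for
the open upper and lower half-planes.

A densely defined operator \(A\) is \emph{dissipative} in \(\{\cH,J\}\) if
\(\Im[Ax,x]\ge0\) on its domain \(\cD(A)\). It is \emph{maximal
dissipative} if it has no proper dissipative extension; equivalently,
\(\bC^-\) lies in the resolvent set \(\rho(JA)\). This class includes the
\emph{self-adjoint} operators in \(\{\cH,J\}\), for which \(JA=(JA)^*\).
A bounded operator \(V\) is \emph{nonnegative} if \([Vx,x]\ge0\), and
\emph{uniformly positive} if \([Vx,x]\ge\delta\|x\|^2\) with
\(\delta>0\). A bounded invertible operator preserving \([\cdot,\cdot]\)
is \emph{unitary}. A subspace \(\cL\) is \emph{\(A\)-invariant} if
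\(\cD(A)\cap\cL\) is dense in \(\cL\) and is mapped by \(A\) into \(\cL\).

The theory of such operators began with the following result~\cite{Pon}.

\begin{tmP}
If \(\dim\cH^+<\infty\), then every self-adjoint operator \(A\) in
\(\{\cH,J\}\) has a maximal nonnegative invariant subspace \(\cL\) with
\(\sigma(A|_{\cL})\subset\overline{\bC^+}\).
\end{tmP}

How much of this theorem survives when both \(\cH^\pm\) are infinite
dimensional is a central question of the subject. It goes back to
Phillips~\cite{Ph} and Krein~\cite{Kr}. Let \((A_{jk})_{j,k=1}^2\) be the
matrix of \(A\) in the decomposition \(\cH^+\oplus\cH^-\).
Langer~\cite{L63} and Krein~\cite{Kr} replaced finite dimensionality by
compactness of the corner \(A_{12}\), and Azizov carried this over to
dissipative operators (see~\cite{AI}). These results require
\(\cD(A)\supset\cH^+\). Shkalikov~\cite{Sh04} removed that requirement.

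\begin{tmS}
Let \(A=(A_{jk})\) be dissipative in \(\{\cH,J\}\), and let \(-A_{22}\) be
maximal dissipative in the Hilbert space \(\cH^-\). Suppose that for some
\(\mu\in\bC^+\) the operators
\[
 F(\mu)=(A_{22}-\mu)^{-1}A_{21},\qquad S(\mu)=A_{11}-A_{12}F(\mu)
\]
have bounded closures and \(G(\mu)=A_{12}(A_{22}-\mu)^{-1}\) is compact.
Then \(\overline A\) is maximal dissipative and has a maximal nonnegative
invariant subspace \(\cL\) with
\(\sigma(\overline A|_{\cL})\subset\overline{\bC^+}\).
\end{tmS}

The existence assertion was later freed from the condition on
\(S(\mu)\) in~\cite{Sh07}. Further unbounded operator matrices were
treated by Langer and Tretter~\cite{LT}. The results that avoid
compactness assume instead a good deal about the spectrum. Such are
Langer's theorem on definitizable operators~\cite{L71}, Pyatkov's theorems
on dissipative operators without spectrum on the separating
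axis~\cite{Py}, and the theorems in which the spectra of \(A_{11}\) and
\(A_{22}\) are separated and the corners are small~\cite{AMS}.

Compactness enters for a definite reason. The invariant subspace is the
graph of a contraction \(K\) solving a Riccati equation, and \(K\) is
obtained as a weak limit of approximate solutions. The quadratic term
\(KA_{12}K\) need not survive a weak limit if \(A_{12}\) is not compact.

\section{Main results}
Our aim is to show that all these hypotheses can be dropped at the price
of a null set of values of one real parameter. No matrix representation is
needed. For unbounded operators we assume only that
\begin{equation}\label{eq:R}
 \sup_k\|\mu_k(A-\mu_k)^{-1}\|<\infty\quad\text{for some sequence }
 \mu_k\in\rho(A),\ |\mu_k|\to\infty.
\end{equation}
Call \(\cM\) an \emph{upper} (\emph{lower}) \emph{subspace} of a closed
operator \(A\) if \(\cM\subset\cD(A)\), \(A\cM\subset\cM\), and the
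spectrum of the bounded operator \(A|_{\cM}\) lies in \(\bC^+\) (in
\(\bC^-\)). Every root vector corresponding to a point of \(\bC^+\) (of
\(\bC^-\)) belongs to such a subspace.

\begin{tm}\label{tm:1}
Let \(A\) be maximal dissipative in \(\{\cH,J\}\), let \(V\) be bounded,
and put \(A_z=A+zV\). Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] \(A\) satisfies~\eqref{eq:R} and \(V\) is uniformly positive
(for instance, \(V=J\));
\item[(b)] \(A\) is bounded, \(V\) is nonnegative, and
\(\sigma(A_z)\cap\bR=\varnothing\) for all \(z\in\bC^+\).
\end{itemize}
Then for almost every \(t\in\bR\) the operator \(A_t\) has a maximal
nonnegative invariant subspace \(\cL_t\) such that
\begin{itemize}
\item[(i)] \((A_t-\mu)^{-1}\cL_t\subset\cL_t\) for all \(\mu\in\rho(A_t)\);
\item[(ii)] \(\cL_t\) contains every upper subspace of \(A_t\);
\item[(iii)] every lower subspace of \(A_t\) contained in \(\cL_t\) lies in
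\(\ker V\).
\end{itemize}
In case~{\rm(a)} the restriction \(A_t|_{\cL_t}\) has neither eigenvalues
nor isolated spectral points in \(\bC^-\), and its spectrum lies in
\(\overline{\bC^+}\) whenever \(\sigma(A_t)\cap\bC^-\) is at most countable.
\end{tm}

Three remarks are in order. First, condition~\eqref{eq:R} holds for
bounded operators and whenever \(iA\) or \(-iA\) generates a
\(C_0\)-semigroup. It also holds for the operator \(\overline A\) of
Shkalikov Theorem, even if compactness is replaced by its consequence
\(\|G(iy)\|\to0\), \(y\to+\infty\). Indeed, in that case \(F(iy)=O(1)\) and
\(S(iy)=S(\mu)-(iy-\mu)G(iy)F(\mu)=o(y)\), so the Frobenius--Schur
factorization~\cite[Lemma~2]{Sh04} gives \((\overline A-iy)^{-1}=O(1/y)\).

Second, among bounded self-adjoint (or dissipative) operators, those
without a maximal nonnegative invariant subspace meet every line parallel
to \(J\) in a null set. In particular, the operators having such a
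subspace are dense in norm.

Third, the theorem asserts nothing about a prescribed value of \(t\), so it
does not decide the existence problem for an individual operator. The
example in Section~\ref{s:ex} shows that the conclusion of the theorem can
fail on a dense subset of an interval. It also shows that the absence of
eigenvalues in \(\bC^-\) cannot in general be improved to the absence of
spectrum there.

The next theorem concerns the classical application of invariant
subspaces. Krein and Langer~\cite{KL} found an operator root of a
self-adjoint quadratic pencil under a compactness assumption, and
Langer~\cite{L76} extended their method to higher degrees. Polynomials
that are nonnegative on \(\bR\) were factorized by Rosenblum and
Rovnyak~\cite{RR}. We need neither compactness nor a sign condition.

\begin{tm}\label{tm:2}
Let \(P(\lambda)=\lambda^m+\lambda^{m-1}C_{m-1}+\dots+C_0\), \(m\ge2\),
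where \(C_j\) are bounded self-adjoint operators in a separable Hilbert
space \(\mathcal E\). Then for almost every \(t\in\bR\)
\[
 P(\lambda)-t=R_t(\lambda)Q_t(\lambda),
\]
where \(R_t\) and \(Q_t\) are monic polynomials with bounded coefficients
of degrees \(\lfloor m/2\rfloor\) and \(\lceil m/2\rceil\). Moreover,
\(\ker Q_t(\lambda)=\ker(P(\lambda)-t)\) for \(\lambda\in\bC^+\), and
\(\ker Q_t(\lambda)=\{0\}\) for \(\lambda\in\bC^-\).
\end{tm}

Thus for arbitrary bounded self-adjoint \(C_0,C_1\) the equation
\(Z^2+C_1Z+C_0=t\) has a bounded solution for almost every real \(t\).

If the direction \(V\) is allowed to depend on \(A\), it can be taken
compact.

\begin{tm}\label{tm:3}
Let \(A\) be bounded and dissipative in \(\{\cH,J\}\), and let
\(s_j\downarrow0\), \(\sum s_j/j=\infty\). There is a compact nonnegative
operator \(V\), with singular numbers \(s_j(V)\le s_j\), such that
\(A+tV\) has a maximal nonnegative invariant subspace for almost every
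\(t\in\bR\).
\end{tm}

\begin{tm}\label{tm:4}
Let \(U\) be unitary in \(\{\cH,J\}\). For almost every \(\theta\in\bR\)
there is a maximal nonnegative subspace \(\cL\) with
\(e^{i\theta J}U\cL=\cL\).
\end{tm}

Our method is to make the parameter complex and to replace the weak limit
by a boundary value, which exists in the strong topology. This device is
known in other settings. Hayden and Suffridge~\cite{HS} used it to find,
for almost all \(\theta\), a fixed point of \(e^{i\theta}f\), where \(f\)
is a holomorphic self-map of the ball of a separable reflexive space,
continuous up to the boundary. The proof of Theorem~\ref{tm:4} is their
argument transferred to the operator ball. In Kotani theory the same
device produces invariant sections of matrix cocycles (see~\cite{AK}).
Regularization by \(i\ve J\) is used in~\cite{Sh04}.
Theorem~\ref{tm:1} needs two further ingredients. One is a construction
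for unbounded operators whose Riesz projectors may be unbounded. The
other is an integral estimate that retains spectral information, which a
strong limit alone would lose.

\section{Preliminary propositions}
The first four lemmas collect known facts. The two ingredients just
mentioned are Lemmas~\ref{lem:5} and~\ref{lem:6}.

\begin{lem}\label{lem:1}
The maximal nonnegative subspaces are exactly the graphs
\(\cL=\{u+Ku:u\in\cH^+\}\) of contractions \(K:\cH^+\to\cH^-\). For such a
graph, \(\cL^{[\perp]}=\{K^*v+v:v\in\cH^-\}\) is nonpositive. Let \(\cL_n\)
be the graphs of contractions \(K_n\).
\begin{itemize}
\item[1)] If \(K_n\to K\) weakly, \(x_n\in\cL_n\) and \(\|x_n-x\|\to0\),
then \(x\in\cL\).
\item[2)] If \(K_n\to K\) strongly, bounded operators \(B_n\) tend to \(B\)
in norm, and \(B_n\cL_n\subset\cL_n\), then \(B\cL\subset\cL\).
\end{itemize}
\end{lem}
\begin{proof}
For the description of \(\cL\) and \(\cL^{[\perp]}\) see~\cite[Ch.~1]{AI}.
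To get~1), take the weak limit in \(P_-x_n=K_nP_+x_n\). To get~2),
apply~1) to \(x_n=B_n(u+K_nu)\).
\end{proof}

The contraction \(K\) is called the \emph{angle operator} of \(\cL\).

For a separable Hilbert space \(\mathfrak F\), the Hardy space
\(H^2(\mathfrak F)\) consists of the holomorphic functions
\(f:\bC^+\to\mathfrak F\) with
\(\sup_{\ve>0}\int_{\bR}\|f(t+i\ve)\|^2dt<\infty\). It is a Hilbert space
with bounded point evaluations. We use the vector form of Fatou's theorem;
see~\cite[Ch.~V, \S\S\,1,\,2]{NF} for the disc, from which the half-plane
case follows by a conformal map.

\begin{lem}\label{lem:2}
A function in \(H^2(\mathfrak F)\) has nontangential limits in norm almost
everywhere on \(\bR\). A bounded holomorphic function in a half-plane or a
disc, whose values are operators between separable Hilbert spaces, has
strong nontangential limits almost everywhere on the boundary.
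\end{lem}

\begin{lem}\label{lem:3}
Let a densely defined operator \(A\) satisfy~\eqref{eq:R}. Then so does
every bounded perturbation of \(A\), and \(-\mu_k(A-\mu_k)^{-1}\to I\)
strongly. A subspace \(\cL\) invariant under all resolvents of \(A\) is
\(A\)-invariant, and \(\sigma(A|_{\cL})\subset\sigma(A)\).
\end{lem}
\begin{proof}
The first assertion follows from the Neumann series. The operators
\(I_k=-\mu_k(A-\mu_k)^{-1}\) are uniformly bounded, and
\(I_kx=x-(A-\mu_k)^{-1}Ax\to x\) on \(\cD(A)\). Hence \(I_k\to I\)
strongly. Since \(I_k\cL\subset\cD(A)\cap\cL\), this intersection is dense
in \(\cL\). For \(x\in\cD(A)\cap\cL\) we have
\(Ax=\lim I_kAx=\lim\mu_k(I_kx-x)\in\cL\). Finally,
\((A-\mu)^{-1}|_{\cL}\) is the inverse of \(A|_{\cL}-\mu\) for
\(\mu\in\rho(A)\).
\end{proof}

\begin{lem}\label{lem:4}
Let \(B\) be a bounded dissipative operator in \(\{\cH,J\}\) without real
spectrum, and let \(B^c=JB^*J\). Then the Riesz subspace \(\cL\) of \(B\)
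corresponding to \(\bC^+\) is maximal nonnegative. For \(x\in\cL\) and
\(y\in\cL^{[\perp]}\) the functions \(x(s)=e^{isB}x\) and
\(y(s)=e^{isB^c}y\) decay exponentially as \(s\to+\infty\), and
\begin{equation}\label{eq:en}
 [y,y]=-2\int_0^\infty\Im[By(s),y(s)]\,ds.
\end{equation}
\end{lem}
\begin{proof}
If \(Q\) is the Riesz projector onto \(\cL\), then \(JQ^*J\) is the Riesz
projector of \(B^c\) corresponding to \(\bC^-\). Its kernel
\(\cL^{[\perp]}\) is therefore the Riesz subspace of \(B^c\) corresponding
to \(\bC^+\). This gives the decay. Integrating the identities
\[
 \frac{d}{ds}[x(s),x(s)]=-2\Im[Bx(s),x(s)],\qquad
 \frac{d}{ds}[y(s),y(s)]=2\Im[By(s),y(s)],
\]
we obtain \([x,x]\ge0\) and~\eqref{eq:en}. On \(\cL\) we have
\(\|x\|^2\le2\|x_+\|^2\), so \(P_+\cL\) is closed. A vector of \(\cH^+\)
orthogonal to \(P_+\cL\) belongs to \(\cL^{[\perp]}\) and vanishes
by~\eqref{eq:en}. Thus \(P_+\cL=\cH^+\), and \(\cL\) is maximal.
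\end{proof}

In what follows \(W=JV\). For nonnegative \(V\) this is a nonnegative
self-adjoint operator in the Hilbert space \(\cH\). The next estimate is
akin to Kato's smoothness estimates~\cite{Ka}. What matters is that its
constant does not depend on the operator.

\begin{lem}\label{lem:5}
Let \(A\) and \(V\) satisfy condition~{\rm(b)} of Theorem~\ref{tm:1}. For
\(z\in\bC^+\) let \(\cL(z)\) be the Riesz subspace of \(A_z\) corresponding
to \(\bC^+\), let \(K(z)\) be its angle operator, and put
\[
 \Gamma(z)u=u+K(z)u,\qquad
 \Phi(z,\lambda)=(A_z|_{\cL(z)}-\lambda)^{-1}\Gamma(z),\quad\lambda\in\bC^-.
\]
Then \(K\) and \(\Phi\) are holomorphic, and \(\Phi\) is bounded for
\(\lambda\in\bC^-\) and \(z\) in any compact subset of \(\bC^+\). For all
\(v\in\cH\), \(\ve>0\) and \(\lambda\in\bC^-\),
\begin{equation}\label{eq:key}
 \int_{\bR}\|\Phi(t+i\ve,\lambda)^*W^{1/2}v\|^2\,dt
 \le\frac{\pi}{|\Im\lambda|}\,\|v\|^2.
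\end{equation}
\end{lem}
\begin{proof}
\textit{Step~1.} The Riesz projector \(Q(z)\) onto \(\cL(z)\) is
holomorphic. For \(z\) near \(z_0\) we have
\(\Gamma(z)=Q(z)\Gamma(z_0)\bigl(P_+Q(z)\Gamma(z_0)\bigr)^{-1}\), so \(K\)
is holomorphic. The operator \(P_+A_z\Gamma(z)\) in \(\cH^+\) is similar to
\(A_z|_{\cL(z)}\), and its spectrum lies in \(\bC^+\). The formula
\(\Phi(z,\lambda)=\Gamma(z)(P_+A_z\Gamma(z)-\lambda)^{-1}\) now gives the
holomorphy and boundedness of \(\Phi\).

\textit{Step~2.} Define \(X_z:\cH^+\to L_2(\bR_+;\cH)\) by
\((X_zu)(s)=W^{1/2}e^{isA_z}\Gamma(z)u\). Given finitely many
\(z_j\in\bC^+\) and \(u_j\in\cH^+\), put
\[
 y(s,\tau)=\sum_je^{i\tau z_j}e^{isA_{z_j}}\Gamma(z_j)u_j,\qquad s,\tau\ge0.
\]
This function and its derivatives decay exponentially in \(s+\tau\), and
\(\partial_sy=iAy+V\partial_\tau y\). Consequently,
\[
 \partial_s[y,y]=-2\Im[Ay,y]+\partial_\tau(Wy,y)\le\partial_\tau(Wy,y).
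\]
Integration over the quadrant yields
\[
 \int_0^\infty(Wy(s,0),y(s,0))\,ds\le\int_0^\infty[y(0,\tau),y(0,\tau)]\,d\tau.
\]
Since \([y,y]\le\|P_+y\|^2\), it follows that
\[
 \Bigl\|\sum_jX_{z_j}u_j\Bigr\|^2\le
 \int_0^\infty\Bigl\|\sum_je^{i\tau z_j}u_j\Bigr\|^2d\tau.
\]
Hence there is a contraction \(X:L_2(\bR_+;\cH^+)\to L_2(\bR_+;\cH)\) that
takes the function \(\tau\mapsto e^{i\tau z}u\) to \(X_zu\) for all \(z\)
and \(u\).

\textit{Step~3.} For \(f\in L_2(\bR_+;\cH)\) we now have
\[
 X_{t+i\ve}^*f=\int_0^\infty e^{-i\tau t}e^{-\ve\tau}(X^*f)(\tau)\,d\tau.
\]
By Plancherel's theorem,
\(\int_{\bR}\|X_{t+i\ve}^*f\|^2dt\le2\pi\|f\|^2\). On the other hand,
\[
 \Phi(z,\lambda)=-i\int_0^\infty e^{-is\lambda}e^{isA_z}\Gamma(z)\,ds.
\]
Therefore \(\Phi(z,\lambda)^*W^{1/2}v=X_z^*f\) with
\(f(s)=ie^{is\overline\lambda}v\). Since
\(\|f\|^2=\|v\|^2/(2|\Im\lambda|)\), we obtain~\eqref{eq:key}.
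\end{proof}

\begin{lem}\label{lem:6}
Let \(A\) and \(V\) satisfy condition~{\rm(a)} of Theorem~\ref{tm:1}. There
are bounded dissipative operators \(B_n\) such that each pair \(B_n,V\)
satisfies condition~{\rm(b)} and the following assertions hold.
\begin{itemize}
\item[1)] \(B_nx\to Ax\) and \(\|B_nx\|\le\|Ax\|\) for \(x\in\cD(A)\).
\item[2)] For \(z\in\bC^+\) we have \(0\in\rho(A_z)\) and
\((B_n+zV)^{-1}\to A_z^{-1}\) strongly.
\item[3)] For \(z\in\bC^+\) the angle operators \(K_n(z)\) given by
Lemma~\ref{lem:5} for \(B_n,V\) converge strongly. Their limit \(K(z)\) is
holomorphic, and its graph \(\cL(z)\) is invariant under all resolvents of
\(A_z\).
\end{itemize}
\end{lem}
\begin{proof}
\textit{Step~1.} The operator \(T=JA\) is maximal dissipative in the
Hilbert space \(\cH\), so \(\|(T+in)^{-1}\|\le1/n\). Its Yosida
approximations
\[
 T_n=in\,T(T+in)^{-1}=in+n^2(T+in)^{-1}
\]
are bounded and satisfy \(\Im(T_nx,x)\ge0\). For \(x\in\cD(T)\) we have
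\(T_nx=in(T+in)^{-1}Tx\). Thus \(\|T_nx\|\le\|Tx\|\) and \(T_nx\to Tx\).
Likewise \(T_n^*x\to T^*x\) on \(\cD(T^*)\). Put \(B_n=JT_n\); then~1)
holds.

Fix \(z\in\bC^+\). Let \(W\ge\delta>0\) and \(c=\frac12\delta\Im z\). For
\(|\Im\lambda|\le c\) the bounded operator \(zW-\lambda J\) has imaginary
part at least \(c\). Hence \(T+zW-\lambda J\) and \(T_n+zW-\lambda J\) have
inverses of norm at most \(1/c\). Thus the resolvents
\[
 R(\lambda)=(A_z-\lambda)^{-1},\qquad R_n(\lambda)=(B_n+zV-\lambda)^{-1}
\]
exist in the strip \(|\Im\lambda|\le c\) and are bounded there by \(1/c\).
In particular, (b) holds for \(B_n,V\). The identity
\(R_n-R=R_n(A-B_n)R\) shows that \(R_n(\lambda)\to R(\lambda)\) strongly
in the strip, which gives~2). The same argument with \(T^*\) shows that
\(R_n(\lambda)^*\to R(\lambda)^*\) strongly.

\textit{Step~2.} We use the regularized Riesz integrals familiar from the
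theory of dichotomous operators~\cite{BGK,WW}:
\[
 Z^\pm=\mp\frac1{2\pi i}\int_{\bR\pm ic}\lambda^{-2}R(\lambda)\,d\lambda,
\]
where the lines are oriented from left to right. Define \(Z_n^\pm\) in the
same way with \(R_n\). Closing the contours, we find
\(Z_n^\pm=(B_n+zV)^{-2}Q_n^\pm\), where \(Q_n^\pm\) are the Riesz
projectors of \(B_n+zV\) corresponding to \(\bC^\pm\). By dominated
convergence, \(Z_n^\pm\to Z^\pm\) and \((Z_n^\pm)^*\to(Z^\pm)^*\) strongly.
In particular, \(Z^++Z^-=A_z^{-2}\). The subspace \(\mathcal G=\ker Z^-\)
is invariant under all resolvents of \(A_z\), because they commute with
\(Z^-\).

\textit{Step~3.} Let \(K\) be the weak limit of a subsequence of
\(K_n(z)\), and let \(\cL\) be its graph. The range of \(Z_n^+\) lies in
the graph of \(K_n(z)\), so \(Z^+\cH\subset\cL\) by Lemma~\ref{lem:1}.
Further, for \(u\in\cH^+\) and \(h\in\cH\),
\[
 \bigl(u+K_n(z)u,\,(Z_n^-)^*h\bigr)=0.
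\]
Passing to the limit gives \(\cL\subset\mathcal G\). Conversely, let
\(x\in\mathcal G\) and \(\mu\in\rho(A_z)\). The vector
\(x'=(I+\mu R(\mu))^2x\) lies in \(\mathcal G\), and
\[
 R(\mu)^2x=A_z^{-2}x'=Z^+x'.
\]
By Lemma~\ref{lem:3}, \(\mu_k^2R(\mu_k)^2x\to x\). Hence
\begin{equation}\label{eq:LG}
 \overline{Z^+\cH}=\cL=\mathcal G.
\end{equation}

Now let \(u=P_+Z^+h\). Since \(P_+Z_n^+h\to u\) and
\[
 K_n(z)P_+Z_n^+h=P_-Z_n^+h\to P_-Z^+h=Ku,
\]
the whole sequence \(K_n(z)u\) tends to \(Ku\) in norm. By~\eqref{eq:LG}
such vectors \(u\) are dense in \(\cH^+\), so \(K_n(z)\to K=:K(z)\)
strongly. A pointwise limit of uniformly bounded holomorphic functions is
holomorphic. This proves~3).
\end{proof}

\section{Proof of Theorem~\ref{tm:1}}
In case~(a) take \(B_n\), \(K_n(z)\), \(K(z)\) and \(\cL(z)\) from
Lemma~\ref{lem:6}. In case~(b) put \(B_n=A\); then assertions 1)--3) of
that lemma hold trivially. Let \(\cL_n(z)\), \(\Gamma_n(z)\) and
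\(\Phi_n(z,\lambda)\) be the objects of Lemma~\ref{lem:5} for \(B_n,V\),
and let \(\Gamma(z)u=u+K(z)u\).

The plan is as follows. The subspace \(\cL_t\) will be the boundary value
of \(\cL(z)\). The resolvents of the restrictions \(A_z|_{\cL(z)}\) may blow
up in \(\bC^-\) as \(z\to t\). After multiplication by a fixed
Hilbert--Schmidt operator, however, they have boundary values, and this
is enough for~(iii).

\textit{Step~1. The smoothed resolvent.} Fix an injective Hilbert--Schmidt
operator \(M\) in \(\cH\), and write \(\|\cdot\|_2\) for the
Hilbert--Schmidt norm. Let \(\mathfrak F\) be the space of holomorphic
functions \(f\) on \(\bC^-\), with values in the Hilbert--Schmidt operators
from \(\cH^+\) to \(\cH\), such that
\[
 \|f\|_{\mathfrak F}^2=\int_{\bC^-}\|f(\lambda)\|_2^2\,|\Im\lambda|\,
 e^{-|\lambda|}\,d\Re\lambda\,d\Im\lambda<\infty.
\]
This is a separable Hilbert space with bounded point evaluations. Put
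\(\Psi_n(z,\lambda)=MW^{1/2}\Phi_n(z,\lambda)\). By Lemma~\ref{lem:5} the
map \(z\mapsto\Psi_n(z,\cdot)\in\mathfrak F\) is locally bounded and
holomorphic. Apply~\eqref{eq:key} to \(v=M^*e_k\), where \(\{e_k\}\) is an
orthonormal basis of \(\cH\), and sum over \(k\). We get
\[
 \int_{\bR}\|\Psi_n(t+i\ve,\lambda)\|_2^2\,dt\le
 \frac{\pi\|M\|_2^2}{|\Im\lambda|}.
\]
Integration in \(\lambda\) shows that \(\{\Psi_n\}\) is bounded in
\(H^2(\mathfrak F)\). Passing to a subsequence, we may assume that it
converges weakly to some \(\Psi\in H^2(\mathfrak F)\). Then for each
\(z,\lambda\) the operators \(\Psi_n(z,\lambda)\) are uniformly bounded and
converge weakly to \(\Psi(z,\lambda)\).

We claim that for \(z\in\bC^+\)
\begin{equation}\label{eq:id}
 \Psi(z,\lambda)P_+(A_z-\lambda)x=MW^{1/2}x,\qquad
 x\in\cD(A)\cap\cL(z),\quad\lambda\in\bC^-.
\end{equation}
Indeed, \(A_zx\in\cL(z)\) by Lemma~\ref{lem:3}, so \(A_zx=\Gamma(z)u\) for
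some \(u\in\cH^+\). Put \(x_n=(B_n+zV)^{-1}\Gamma_n(z)u\in\cL_n(z)\). Then
\(x_n\to x\) and \((B_n+zV)x_n\to A_zx\) in norm. By the definition of
\(\Phi_n\),
\[
 \Psi_n(z,\lambda)P_+(B_n+zV-\lambda)x_n=MW^{1/2}x_n,
\]
and the weak limit of this identity is~\eqref{eq:id}.

\textit{Step~2. The invariant subspace.} By Lemma~\ref{lem:2}, for almost
every \(t\) there exist the limits
\[
 K(t+i\ve)\to K(t)\ \text{ strongly},\qquad
 \Psi(t+i\ve,\cdot)\to\Psi(t,\cdot)\ \text{ in }\mathfrak F
 \qquad(\ve\downarrow0).
\]
Fix such a \(t\). The graph \(\cL_t\) of the contraction \(K(t)\) is maximal
nonnegative. Let \(\mu\in\rho(A_t)\). For small \(\ve\) the operators
\((A_{t+i\ve}-\mu)^{-1}\) exist and leave \(\cL(t+i\ve)\) invariant, and
they tend to \((A_t-\mu)^{-1}\) in norm. Lemma~\ref{lem:1} gives~(i). By
Lemma~\ref{lem:3}, \(\cL_t\) is \(A_t\)-invariant and
\(\sigma(A_t|_{\cL_t})\subset\sigma(A_t)\).

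\textit{Step~3. Upper subspaces.} Let \(\cM\) be an upper subspace of
\(A_t\), let \(x\in\cM\), and put \(x(s)=\exp(isA_t|_{\cM})x\). Both
\(x(s)\) and \(Ax(s)\) decay exponentially. Let \(z=t+i\ve\),
\(B=B_n+zV\), and take a unit vector \(v\in\cH^-\) (if \(\cH^-=\{0\}\),
there is nothing to prove). Put \(y=K_n(z)^*v+v\) and \(y(s)=e^{isB^c}y\).
By~\eqref{eq:en},
\begin{equation}\label{eq:y}
 2\ve\int_0^\infty\|W^{1/2}y(s)\|^2ds\le-[y,y]\le1.
\end{equation}
Further, \([x,y]=(K_n(z)x_+-x_-,v)\), and
\[
 \frac d{ds}[x(s),y(s)]=i[(A-B_n)x(s),y(s)]+\ve(Wx(s),y(s)).
\]
Integrate this identity over \(\bR_+\). In case~(b) the first term on the
right vanishes. In case~(a) its integral tends to zero as \(n\to\infty\).
Indeed, by~\eqref{eq:y} and the inequality \(W\ge\delta\), the functions
\(y(\cdot)\) are bounded in \(L_2\) uniformly in \(n\), while
\((A-B_n)x(\cdot)\to0\) in \(L_2\) by dominated convergence. Estimating the
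second term by~\eqref{eq:y}, we obtain
\[
 \|K(t+i\ve)x_+-x_-\|^2\le\frac\ve2\int_0^\infty\|W^{1/2}x(s)\|^2ds.
\]
Letting \(\ve\downarrow0\) gives \(x\in\cL_t\). This proves~(ii).

\textit{Step~4. Lower subspaces.} Let \(x\in\cD(A)\cap\cL_t\) and
\(\mu\in\rho(A_t)\). Then \((A_t-\mu)x=u+K(t)u\) for some \(u\in\cH^+\).
The vectors
\[
 x_\ve=(A_{t+i\ve}-\mu)^{-1}\Gamma(t+i\ve)u\in\cD(A)\cap\cL(t+i\ve)
\]
satisfy \(x_\ve\to x\) and \(A_{t+i\ve}x_\ve\to A_tx\).
Hence~\eqref{eq:id} gives
\begin{equation}\label{eq:idt}
 \Psi(t,\lambda)P_+(A_t-\lambda)x=MW^{1/2}x\qquad
 \text{for all }\lambda\in\bC^-.
\end{equation}
Now let \(\cM\subset\cL_t\) be a lower subspace and \(h\in\cM\). Take a
contour in \(\bC^-\) surrounding \(\sigma(A_t|_{\cM})\). On this
contour~\eqref{eq:idt} yields
\[
 MW^{1/2}(A_t|_{\cM}-\lambda)^{-1}h=\Psi(t,\lambda)P_+h.
\]
The right-hand side is holomorphic in all of \(\bC^-\). Integrating along
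the contour, we get \(MW^{1/2}h=0\). As \(M\) is injective, \(Vh=0\). This
proves~(iii).

In case~(a) we have \(\ker V=\{0\}\). An eigenvalue or an isolated spectral
point of \(A_t|_{\cL_t}\) in \(\bC^-\) would produce a nonzero lower
subspace in \(\cL_t\), so there are none. Finally, suppose that
\(\sigma(A_t)\cap\bC^-\) is at most countable. Then
\(\sigma(A_t|_{\cL_t})\cap\bC^-\) is an at most countable, relatively
closed subset of \(\bC^-\) without isolated points. By Baire's theorem it
is empty. Theorem~\ref{tm:1} is proved.

\section{Proofs of Theorems~\ref{tm:2}--\ref{tm:4}}

\begin{proof}[Proof of Theorem~\ref{tm:2}]
The passage from an invariant subspace to a divisor is due to
Langer~\cite{L76}. We include it for completeness.

\textit{Step~1.} Put \(C_m=I\). For \(x=(x_0,\dots,x_{m-1})\) and \(y\) in
\(\mathcal E^m\) define
\begin{gather*}
 [x,y]=\sum_{i+j\le m-1}(C_{i+j+1}x_j,y_i),\\
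 Ax=\Bigl(x_1,\dots,x_{m-1},-\sum_{j<m}C_jx_j\Bigr),\qquad
 Vx=(0,\dots,0,x_0).
\end{gather*}
The Gram operator of this form is self-adjoint. It is invertible, since
its matrix has identities on the antidiagonal and zeros below it. So
\(\mathcal E^m\), with an equivalent Hilbert norm, is a Krein space. We
have \([Vx,y]=(x_0,y_0)\) and
\[
 [Ax,y]=-(C_0x_0,y_0)+\sum_{i,j\ge1,\ i+j\le m}(C_{i+j}x_j,y_i).
\]
Thus \(A\) is self-adjoint and \(V\) is nonnegative. The operator \(A_z\)
is the companion operator of \(P-z\), so its spectrum consists of those
\(\lambda\) for which \(P(\lambda)-z\) is not invertible. For
\(z\in\bC^+\) no such \(\lambda\) is real. Hence condition~(b) holds. Fix
\(t\) and \(\cL=\cL_t\) as in Theorem~\ref{tm:1}.

\textit{Step~2.} Let \(\mathcal N_r=\{x:x_0=\dots=x_{r-1}=0\}\). The
definition of the form gives \(\mathcal N_r^{[\perp]}=\mathcal N_{m-r}\) and
\begin{equation}\label{eq:N}
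 [A_t^{2r-m+1}x,x]=\|x_r\|^2\qquad\text{for }x\in\mathcal N_r,\quad
 \tfrac{m-1}2\le r\le m-1.
\end{equation}
Put \(k=\lceil m/2\rceil\). The form vanishes on \(\mathcal N_k\) and is
nonnegative on \(\mathcal N_{m-k}\). We show that
\(\Pi x=(x_0,\dots,x_{k-1})\) maps \(\cL\) isomorphically onto
\(\mathcal E^k\).

Suppose that \(x^\nu\in\cL\), \(\|x^\nu\|=1\) and \(\Pi x^\nu\to0\). Then
\([x^\nu,x^\nu]\to0\). By the Cauchy--Schwarz inequality in \(\cL\), we have
\([A_t^px^\nu,x^\nu]\to0\) for every \(p\ge0\). Using~\eqref{eq:N}
successively for \(r=k,\dots,m-1\), we find \(x^\nu\to0\), a contradiction.
Therefore \(\Pi|_{\cL}\) is bounded below, and \(\cL+\mathcal N_k\) is
closed.

Let \(x\in(\cL+\mathcal N_k)^{[\perp]}=\cL^{[\perp]}\cap\mathcal N_{m-k}\).
The subspace \(\cL^{[\perp]}\) is nonpositive and \(A_t\)-invariant. Hence
\([x,x]=0\), and then \([A_t^px,x]=0\) for all \(p\ge0\).
Using~\eqref{eq:N} for \(r=m-k,\dots,m-1\), we get \(x=0\). Thus
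\(\cL+\mathcal N_k=\mathcal E^m\) and \(\Pi\cL=\mathcal E^k\).

\textit{Step~3.} Since \(\Pi A_tx=(x_1,\dots,x_k)\), the operator
\(\Pi A_t(\Pi|_{\cL})^{-1}\) is the companion operator of a monic
polynomial \(Q_t\) of degree \(k\). Divide with remainder:
\(P-t=R_tQ_t+Y\), where \(\deg Y<k\). For \(x\in\cL\) the function
\(f(s)=(e^{sA_t}x)_0\) is annihilated by \(Q_t(d/ds)\) and by
\(P(d/ds)-t\), hence also by \(Y(d/ds)\). The data
\((f(0),\dots,f^{(k-1)}(0))=\Pi x\) are arbitrary, so \(Y=0\).

If \(\lambda\in\bC^+\) and \((P(\lambda)-t)h=0\), then
\((h,\lambda h,\dots,\lambda^{m-1}h)\in\cL\) by~(ii), whence
\(Q_t(\lambda)h=0\). The opposite inclusion of kernels is clear. If
\(\lambda\in\bC^-\) and \(Q_t(\lambda)h=0\), then
\(x=(\Pi|_{\cL})^{-1}(h,\dots,\lambda^{k-1}h)\) satisfies
\(A_tx=\lambda x\). By~(iii), \(Vx=0\), that is, \(h=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:3}]
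We use a filtration of exponential growth. The link between such
filtrations and the series \(\sum s_j/j\) is known from Voiculescu's work
on quasicentral approximate units~\cite{Vo}.

\textit{Step~1.} We may assume that \(\dim\cH=\infty\). Take an orthonormal
basis \(\{e_n\}\) of eigenvectors of \(J\). Put \(\mathcal F_0=\{0\}\), and
let \(\mathcal F_{n+1}\) be the span of \(\mathcal F_n\), \(e_{n+1}\),
\(P_\pm A\mathcal F_n\) and \(P_\pm A^*\mathcal F_n\). Then
\(\dim\mathcal F_n\le6^n\). The orthoprojectors \(E_n\) onto
\(\mathcal F_n\ominus\mathcal F_{n-1}\) commute with \(J\), their sum is
\(I\), and \(E_kAE_n=0\) for \(|k-n|>1\). Put
\[
 w_n=s_{6^n},\qquad W=\sum_{n\ge1}w_nE_n,\qquad V=JW.
\]
Then \(V\) is compact and nonnegative, and \(s_j(V)\le s_j\). Since
\(\sum_{6^n\le j<6^{n+1}}s_j/j\le5w_n\), we have \(\sum w_n=\infty\).

For \(\ve>0\) the pair \(A+i\ve J\), \(V\) satisfies condition~(b). Let
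\(K_\ve(z)\) be the corresponding angle operators. By Montel's theorem and
a diagonal argument, there are \(\ve_k\to0\) such that \(K_{\ve_k}(z)\)
converges weakly, for every \(z\in\bC^+\), to a holomorphic function
\(K(z)\) with \(\|K(z)\|\le1\).

\textit{Step~2.} We show that the convergence is strong. Fix \(z\), choose
\(\gamma>0\) with \(2\gamma\|A\|\le\Im z\), and put
\[
 d_n=\prod_{j\le n}(1+\gamma w_j),\qquad D_N=\sum_nd_{\min(n,N)}E_n.
\]
Then \(d_n\to\infty\), and \(D_N\) is bounded, invertible and commutes with
\(J\) and \(V\). The operator \(\Delta=D_NAD_N^{-1}-A\) has only the blocks
\(E_{n+1}\Delta E_n\) and \(E_n\Delta E_{n+1}\), and their norms do not
exceed \(\gamma w_{n+1}\|A\|\). Hence
\[
 |[\Delta x,x]|\le2\gamma\|A\|\sum_nw_{n+1}\|E_nx\|\,\|E_{n+1}x\|
 \le\Im z\,(Wx,x).
\]
It follows that \(D_N(A_z+i\ve J)D_N^{-1}\) is dissipative. It has no real
spectrum, and its Riesz subspace corresponding to \(\bC^+\) is the image
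under \(D_N\) of the graph of \(K_\ve(z)\). By Lemma~\ref{lem:4} this
subspace is nonnegative, that is, \(\|D_NK_\ve(z)u\|\le\|D_Nu\|\). For
\(u\in\mathcal F_l\cap\cH^+\) and \(N\ge l\) we obtain
\[
 \Bigl\|\sum_{n\ge N}E_nK_\ve(z)u\Bigr\|\le\frac{d_l}{d_N}\,\|u\|
\]
uniformly in \(\ve\). So the set \(\{K_\ve(z)u\}_{\ve>0}\) is relatively
compact. Such vectors \(u\) are dense in \(\cH^+\), and therefore
\(K_{\ve_k}(z)\to K(z)\) strongly.

By Lemma~\ref{lem:1} the graph of \(K(z)\) is \(A_z\)-invariant. By
Lemmas~\ref{lem:2} and~\ref{lem:1}, for almost every \(t\) the graph of the
strong boundary value \(K(t)\) is maximal nonnegative and
\(A_t\)-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:4}]
The operator \(U=(U_{jk})\) maps maximal nonnegative subspaces onto
maximal nonnegative subspaces. Hence for every contraction
\(K:\cH^+\to\cH^-\) the operator \(U_{11}+U_{12}K\) is invertible, and
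\[
 f(K)=(U_{21}+U_{22}K)(U_{11}+U_{12}K)^{-1}
\]
is a contraction. By the Earle--Hamilton theorem~\cite{EH}, a holomorphic
map of the open unit ball of a Banach space into a concentric ball of
smaller radius has a fixed point, to which its iterates converge. Apply
this to \(\zeta f\), \(|\zeta|<1\). The iterates of \(0\) are holomorphic
in \(\zeta\) and bounded by \(1\). Hence so is their limit \(K(\zeta)\),
and
\[
 K(\zeta)\bigl(U_{11}+U_{12}K(\zeta)\bigr)
 =\zeta\bigl(U_{21}+U_{22}K(\zeta)\bigr).
\]
By Lemma~\ref{lem:2} this equation persists at almost every boundary point
\(\zeta=e^{-2i\theta}\). There it says that the graph \(\cL\) of
\(K(\zeta)\) is invariant under
\((P_++\zeta P_-)U=e^{-i\theta}e^{i\theta J}U\). The subspace
\(e^{i\theta J}U\cL\subset\cL\) is maximal nonnegative, so it equals
\(\cL\).
\end{proof}

\section{An example}\label{s:ex}
It is known that the spectral part of Pontrjagin Theorem can fail for an
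individual operator in a Krein space; see~\cite{Ch} for the unitary case.
Here it fails on a whole interval of parameters.

Let \(S\) be the unilateral shift in \(\ell_2\). In \(\ell_2\oplus\ell_2\)
put \(J_0(x\oplus y)=y\oplus x\) and \(B=S^*\oplus S\). Let \(r\) run over
the rational points of \([-1,1]\), and put
\[
 J=\bigoplus_rJ_0,\qquad A=\bigoplus_r(B-rJ_0),\qquad V=J.
\]
The operator \(A\) is bounded and self-adjoint in the resulting Krein
space. For \(|\lambda|<1\) let \(g_r(\lambda)\) be the vector
\((1,\lambda,\lambda^2,\dots)\oplus0\) placed in the \(r\)-th summand. Then
\[
 [g_r(\lambda),g_r(\lambda)]=0,\qquad
 (A_t-\lambda)g_r(\lambda)=(t-r)Jg_r(\lambda).
\]

Let \(t\in[-1,1]\) be rational. Then all \(g_t(\lambda)\) are eigenvectors
of \(A_t\). By analyticity, a subspace containing those with
\(\lambda\in\bC^+\) contains them all. Hence~(ii) and~(iii) are
incompatible, and the exceptional set in Theorem~\ref{tm:1} is dense in
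\([-1,1]\).

Now let \(t\in[-1,1]\) be arbitrary. Suppose that \(A_t\) has a maximal
nonnegative invariant subspace \(\cL\), with angle operator \(K\), such that
\(\sigma(A_t|_{\cL})\subset\overline{\bC^+}\). Take rational \(r_n\to t\) in
\([-1,1]\), and put
\[
 g^n=g_{r_n}(\lambda),\qquad f_n(\lambda)=g^n_+-K^*g^n_-.
\]
For \(\Im\lambda>0\) and \(u\in\cH^+\),
\[
 (f_n(\lambda),u)=[g^n,u+Ku]
 =\bigl[(A_t-\lambda)g^n,\,(A_t|_{\cL}-\overline\lambda)^{-1}(u+Ku)\bigr].
\]
So \(\|f_n(\lambda)\|\to0\) in the upper half of the unit disc. The
functions \(f_n\) are holomorphic and locally uniformly bounded. By
Vitali's theorem, \(\|f_n(\lambda)\|\to0\) in the whole disc. Since
\(\|g^n_+\|=\|g^n_-\|\), we have
\[
 \|Kg^n_+-g^n_-\|^2\le2\Re(g^n_+,f_n(\lambda))\to0.
\]
Thus for every \(|\lambda|<1\) the vectors \(g^n_++Kg^n_+\in\cL\) are
approximate eigenvectors of \(A_t|_{\cL}\) corresponding to \(\lambda\), a
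contradiction. Therefore the conclusion
\(\sigma(A_t|_{\cL_t})\subset\overline{\bC^+}\) in Theorem~\ref{tm:1} does
require some hypothesis on \(\sigma(A_t)\), even for almost all \(t\).

\end{document}
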